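# Unique tangent cones for positive (p,p) integral cycles, from the isoperimetric inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellettini proved that a positive $(p,p)$ integral cycle in an almost Hermitian manifold has a unique tangent cone at every point. We give a short proof. We push the cycle to complex projective space by the Hopf map, apply the Federer–Fleming isoperimetric inequality there, and sum a telescoping series. The proof uses only that the tangent planes approach complex planes at a Hölder rate at the point in question. A localized version of the argument gives a power rate of convergence in every dimension.

## 1. Introduction

Let $(M,J,\omega,g)$ be an almost Hermitian manifold of dimension $2n+2$. The form $\omega$ need not be closed and $J$ need not be integrable. Fix $1\le p\le n$ and put $m=2p$. An integral $m$-cycle $T$ is *positive $(p,p)$* if it is semicalibrated by $\omega^p/p!$. By Wirtinger's theorem, this means that almost all its tangent planes are $J$-complex and carry the complex orientation.

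In normal coordinates centred at $x_0\in M$, let $T_r$ be the push-forward of $T$ by $\eta_r(z)=z/r$. A *tangent cone* at $x_0$ is a weak limit of $T_{r_j}$ with $r_j\to0$.

**Theorem 1** (Bellettini [1]). *A positive $(p,p)$ integral cycle has a unique tangent cone at every point.*

### Previous work

For integrable $J$, the theorem follows from King's identification of such cycles with analytic varieties [8]. For $p=1$ it is due to White [15] when $d\omega=0$, and to Pumberger and Rivière [12] in general; see also [5]. A power rate of convergence is known for $p=1$ [15, 12, 3]. The theorem fails without integrality, as Kiselman showed [9].

I know of two proofs of the general case.

* Bellettini [1] uses a pseudoholomorphic polar foliation, constructed by a fixed point argument in [2], to lift $J$ to a Lipschitz structure on the blow-up. He shows that the proper transform of $T$ is a semicalibrated cycle and that proper transforms commute with blow-up limits. This determines the support of the tangent cone. A separate argument determines the multiplicities.
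* Caniato and Rivière [4] obtain a second proof as a byproduct of their work on weakly holomorphic maps. Their method slices the current into almost pseudoholomorphic curves, proves a Morrey-type estimate for these curves, integrates it over the slices, and recovers the full tangent cone from the result.

### What is new

The proof below needs no foliation, no blow-up of the manifold, no reduction to curves and no information about the structure of tangent cones. It treats support and multiplicity together. Beyond the basic calculus of currents, its only input is the isoperimetric inequality. It also proves a more general statement.

Let $B_r\subset\mathbb C^{n+1}$ be the open ball of radius $r$ about $0$. Call a unit simple $m$-vector *complex* if it represents a complex $p$-plane with its complex orientation. We write $\|T\|$ for the mass measure of $T$, $\vec T$ for its orienting unit $m$-vector, and $z^\perp$ for the component of $z$ normal to $\vec T(z)$. All three refer to the Euclidean metric.

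**Theorem 2.** *Let $T$ be an integer rectifiable $m$-current of finite mass in $B_1\subset\mathbb C^{n+1}$, with no boundary in $B_1$. Suppose there are $K,\alpha>0$ such that*

$$\operatorname{dist}\big(\vec T(z),\{\text{complex $m$-vectors}\}\big)\le K|z|^\alpha\qquad\text{for $\|T\|$-a.e. }z.\tag{1}$$

*Then*

$$\int_{B_1}\frac{|z^\perp|}{|z|^{m+1}}\,d\|T\|<\infty,$$

*and $T_r$ converges weakly as $r\to0$.*

**Theorem 2 implies Theorem 1.** Choose the normal coordinates so that $J(0)$ is the standard structure $J_0$. The linear map

$$L(z)=\tfrac12\big(I-J_0J(z)\big)$$

satisfies $L(z)J(z)=J_0L(z)$ and $L(z)=I+O(|z|)$. For small $z$ it therefore carries each $J(z)$-complex plane to a $J_0$-complex plane at distance $O(|z|)$, preserving complex orientations. After a fixed dilation, (1) holds with $\alpha=1$. ∎

Sections 2 and 3 prove Theorem 2. Section 4, which is not needed for Theorems 1 and 2, proves a power rate of convergence. To my knowledge this rate is new for $p\ge2$ and non-integrable $J$.

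Several ingredients are borrowed. The identity (7) below is Lelong's. The Hopf map also appears in [1, 4], and for $p=1$ our key inequality (10) is a decay estimate of the kind used in [12, 4]. The summation in Step 4 is Łojasiewicz's finite-length argument, which Simon [14] brought to the study of tangent cones. The new observation is that the isoperimetric inequality in $\mathbb{CP}^n$ supplies the required Łojasiewicz inequality for every $p$.

## 2. Preliminaries

### Standard facts

We write $\mathbf M$ for mass, and use three standard facts about integral currents.

**Slicing** ([13, §28], [6, 4.3]). Let $S$ be locally integral and let $f$ be $1$-Lipschitz. For almost every $t$, the slice

$$\langle S,f,t\rangle=\partial(S\llcorner\{f<t\})-(\partial S)\llcorner\{f<t\}$$

is integer rectifiable and supported in $\{f=t\}$, and its tangent planes lie in those of $S$ almost everywhere. For Borel $u\ge0$,

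$$\int\!\!\int u\,d\|\langle S,f,t\rangle\|\,dt\le\int u\,d\|S\|.$$

**Push-forward** ([13, §§26–27]). If $S$ is integral with compact support and $f$ is smooth near that support, then $f_\#S$ is integral and $\partial f_\#S=f_\#\partial S$. For Borel sets $D$,

$$\|f_\#S\|(D)\le\int_{f^{-1}(D)}|df(\vec S)|\,d\|S\|.$$

**Isoperimetric inequality** ([7, §6], [6, 4.4.2]). Let $X$ be a closed Riemannian manifold and let $d\ge1$. There are $\varepsilon,C>0$ such that every integral $d$-cycle $Z$ in $X$ with $\mathbf M(Z)\le\varepsilon$ bounds an integral current $Q$ in $X$ with $\mathbf M(Q)\le C\,\mathbf M(Z)^{(d+1)/d}$.

We use the last fact in the following form. It is the one place where integrality is essential.

**Lemma 3.** *Let $\Phi$ be a smooth closed $m$-form on $X$, with $m\ge2$. There are $\varepsilon_0,C>0$ such that every integral $m$-current $S$ in $X$ with $\mathbf M(S)+\mathbf M(\partial S)\le\varepsilon_0$ satisfies*

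$$S(\Phi)\le C\,\mathbf M(\partial S)^{m/(m-1)}.$$

*Proof.* Choose $Q$ with $\partial Q=\partial S$ and $\mathbf M(Q)\le C\,\mathbf M(\partial S)^{m/(m-1)}$. The integral $m$-cycle $S-Q$ has small mass, so it too is a boundary. Hence $S(\Phi)=Q(\Phi)\le C\,\mathbf M(Q)$. ∎

### The Hopf map

Let $h:\mathbb C^{n+1}\setminus\{0\}\to\mathbb{CP}^n$ be the map $h(z)=[z]$. Normalize the Fubini–Study metric so that $|z|\,dh_z$, which vanishes on $\mathbb Cz$, is a complex linear isometry on $(\mathbb Cz)^\perp$. Let $\sigma$ be its Kähler form, and from now on put $\Phi=\sigma^p/p!$.

On $\mathbb C^{n+1}$, let $\omega_0$ be the standard Kähler form and let $\iota_z$ denote contraction with the position vector. Put

$$\Omega_0=\frac{\omega_0^p}{p!},\qquad\lambda=\frac12\,\iota_z\omega_0,\qquad\beta=\frac{\lambda\wedge\omega_0^{p-1}}{p!}=\frac1m\,\iota_z\Omega_0 .$$

Then $d\lambda=\omega_0$ and $h^*\sigma=d(|z|^{-2}\lambda)$. Since $\lambda\wedge\lambda=0$, we have $|z|^{-2}\lambda\wedge(h^*\sigma)^{p-1}=p!\,|z|^{-m}\beta$. Therefore

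$$\Omega_0=d\beta,\qquad h^*\Phi=d\big(|z|^{-m}\beta\big).\tag{2}$$

By Wirtinger's inequality $\Omega_0$ has comass $1$, so $\beta$ has comass at most $|z|/m$ at $z$.

Now let $T$ be as in Theorem 2. Constants $C$ may depend on $n$, $K$, $\alpha$ and $\mathbf M(T)$. Put

$$q=\frac{|z^\perp|}{|z|}=\frac{|z\wedge\vec T|}{|z|},\qquad w=\big(q^2+|z|^\alpha\big)^{1/2},\qquad\mu=|z|^{-m}\|T\|.$$

**Lemma 4.** *At $\|T\|$-almost every $z$:*

* (a) $\big|\,|z|^m\langle h^*\Phi,\vec T\rangle-w^2\big|\le C|z|^\alpha$;
* (b) $|z|^m\,|dh(\vec T)|\le Cw^2$;
* (c) $|z|^{m-1}|dh(\zeta)|\le Cw$ *for every unit $(m-1)$-vector $\zeta$ in the tangent plane of $T$.*

*Proof.* Write $\nu=z/|z|$ and $H=|z|\,dh_z$. We identify $H$ with the orthogonal projection onto $(\mathbb C\nu)^\perp$.

Suppose first that $\vec T(z)$ is complex. Its plane has a unitary basis $e_1,\dots,e_p$ with $e_2,\dots,e_p\perp\mathbb C\nu$. The map $H$ fixes $e_2,\dots,e_p$. The vector $He_1$ is Hermitian-orthogonal to them, and

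$$|He_1|^2=1-|\langle e_1,\nu\rangle_{\mathbb C}|^2=q^2.$$

So on this plane $H$ is complex linear, with real singular values $q,q,1,\dots,1$. It follows that

$$\langle\Phi,H\vec T\rangle=|H\vec T|=q^2,\qquad\max_\zeta|H\zeta|=q.\tag{3}$$

In general, $q$ and the other three quantities in (3) are Lipschitz functions of $\vec T$, uniformly in $\nu$. For the maximum, this is because it equals $\max_{|v|\le1}|H(\vec T\llcorner v)|$, where $v$ ranges over covectors. By (1), the identities (3) thus hold with errors at most $C|z|^\alpha$. This gives (a)–(c), since $|z|^\alpha\le\min(w,w^2)$. ∎

## 3. Proof of Theorem 2

Write $\Sigma_r=\partial(T\llcorner B_r)$ and $A_k=B_{2^{-k}}\setminus B_{2^{-k-1}}$. Whenever $\Sigma_r$ appears, $r$ is taken in the set of full measure where the slicing statement holds for $f=|z|$. Steps 1 and 2 are the usual monotonicity argument, included for completeness.

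**Step 1. The mass ratio is bounded.** Let $V(r)=\|T\|(B_r)$. By (1), (2) and slicing, for almost every $r$,

$$(1-Cr^\alpha)V(r)\le(T\llcorner B_r)(\Omega_0)=\Sigma_r(\beta)\le\frac rm\,V'(r).\tag{4}$$

Since $V$ is nondecreasing, it follows that $e^{mCr^\alpha/\alpha}\,r^{-m}V(r)$ is nondecreasing. Hence

$$V(r)\le Cr^m,\qquad\mu(A_k)\le C,\qquad\int_{B_r}|z|^\alpha\,d\mu\le Cr^\alpha.\tag{5}$$

**Step 2. The function $w$ is square integrable.** For $0<s<r<1$, consider the integral current

$$S_{s,r}=h_\#\big(T\llcorner(B_r\setminus B_s)\big)\quad\text{in }\mathbb{CP}^n,\qquad\partial S_{s,r}=h_\#\Sigma_r-h_\#\Sigma_s.$$

Lemma 4(a) and (5) give

$$\Big|S_{s,r}(\Phi)-\int_{B_r\setminus B_s}w^2\,d\mu\Big|\le Cr^\alpha,\tag{6}$$

while (2) gives

$$S_{s,r}(\Phi)=r^{-m}\Sigma_r(\beta)-s^{-m}\Sigma_s(\beta).\tag{7}$$

The right side of (7) is bounded, because $|\Sigma_r(\beta)|=|(T\llcorner B_r)(\Omega_0)|\le V(r)$. So $\int_{B_1}w^2\,d\mu<\infty$. Define positive numbers $a_k$ and $E_k$ by

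$$a_k^2=2^{-k\alpha}+\int_{A_k}w^2\,d\mu,\qquad E_k=\sum_{j\ge k}a_j^2.$$

Then $E_k\to0$. By Cauchy–Schwarz and (5),

$$\int_{A_k}w\,d\mu\le Ca_k.\tag{8}$$

Our aim is to improve $\sum a_k^2<\infty$ to $\sum a_k<\infty$.

**Step 3. Apply the isoperimetric inequality.** By Lemma 4(c), slicing and (8),

$$\int_{2^{-k-1}}^{2^{-k}}\mathbf M(h_\#\Sigma_r)\,\frac{dr}r\le C\int_{A_k}w\,d\mu\le Ca_k.\tag{9}$$

So we can choose $r_k\in(2^{-k-1},2^{-k})$ with $\mathbf M(h_\#\Sigma_{r_k})\le Ca_k$. For $l>k$, put $S=S_{r_l,r_k}$. By Lemma 4(b) and this choice of radii,

$$\mathbf M(S)\le CE_k,\qquad\mathbf M(\partial S)\le C(a_k+a_l).$$

Thus Lemma 3 applies to $S$ for all large $k$ and all $l>k$. Together with (6), it gives

$$\sum_{k<j<l}a_j^2\le S(\Phi)+C2^{-k\alpha}\le C(a_k+a_l)^{m/(m-1)}+Ca_k^2.$$

Let $l\to\infty$ and add $a_k^2$ to both sides. Since $m/(m-1)\le2$ and $a_k\to0$, we obtain

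$$E_k\le C\,a_k^{m/(m-1)}\qquad\text{for all large }k.\tag{10}$$

**Step 4. Telescope.** By the concavity of $t\mapsto t^{1/m}$ and by (10), for large $k$,

$$E_k^{1/m}-E_{k+1}^{1/m}\ \ge\ \frac{a_k^2}{m\,E_k^{(m-1)/m}}\ \ge\ \frac{a_k}{C}.$$

Hence $\sum a_k<\infty$. Since $q\le w$, (8) gives $\int_{B_1}q\,d\mu<\infty$. This is the first assertion of Theorem 2.

**Step 5. The dilations converge.** Let $\psi$ be a smooth $m$-form with compact support in $B_R$, and let $r<1/R$. Cartan's formula gives

$$\frac d{dr}\,\eta_r^*\psi=-\frac1r\,\eta_r^*\big(d\,\iota_z\psi+\iota_z\,d\psi\big).$$

The cycle $T$ vanishes on the exact term. As $|z\wedge\vec T|=|z^\perp|$, we get

$$\Big|\frac d{dr}T_r(\psi)\Big|\le\|d\psi\|_\infty\;r^{-m-2}\int_{B_{Rr}}|z^\perp|\,d\|T\|.$$

By Fubini's theorem, for $s<1/R$,

$$\int_0^{s}\Big|\frac d{dr}T_r(\psi)\Big|\,dr\le\frac{R^{m+1}}{m+1}\,\|d\psi\|_\infty\int_{B_{Rs}}q\,d\mu<\infty.\tag{11}$$

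So $T_r(\psi)$ has a limit as $r\to0$, for every $\psi$. This proves Theorem 2, and with it Theorem 1. ∎

## 4. Complement: a power rate of convergence

Applying Lemma 3 in small balls of $\mathbb{CP}^n$ improves the exponent in (10) to $2$. The balls are chosen by a stopping-time and covering argument of the type used by Michael and Simon [11] and by Gromov [10].

**Theorem 5.** *In the setting of Theorem 1, let $T_0$ be the tangent cone at $x_0$, and let $\theta=\lim_{r\to0}r^{-m}\|T\|(B_r)$. There are $C,\gamma>0$, depending on the ambient structure, $T$ and $x_0$, such that*

$$|T_r(\psi)-T_0(\psi)|\le Cr^\gamma\|d\psi\|_\infty,\qquad\big|r^{-m}\|T\|(B_r)-\theta\big|\le Cr^{2\gamma}$$

*for all small $r$ and all smooth $m$-forms $\psi$ with compact support in $B_1$.*

*Proof.* We keep the notation of Section 3, with $\alpha=1$, and take $k$ large.

*A tube estimate.* For $x$ near $0$, hypothesis (1) holds with a uniform constant in the coordinates $z\mapsto L(x)(z-x)$, on a ball of fixed radius. Step 1 therefore gives $\|T\|(B_s(x))\le Cs^m$ for all such $x$ and all $s>0$.

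Let $D_\rho=D_\rho(y)$ be the open ball of radius $\rho$ about $y\in\mathbb{CP}^n$. For $\rho\le1$, the set $A_k\cap h^{-1}(D_{2\rho})$ lies within distance $2\rho\,2^{-k}$ of the disc of radius $2^{-k}$ in the complex line $y$. It is thus covered by $C\rho^{-2}$ balls of radius $3\rho\,2^{-k}$ centred on that disc. Hence

$$\mu\big(A_k\cap h^{-1}(D_{2\rho})\big)\le C\rho^{m-2}.\tag{12}$$

*Localization.* By Lemma 4(b) and Step 2, the currents $h_\#(T\llcorner(B_r\setminus B_{r_l}))$ converge in mass, as $l\to\infty$, to an integer rectifiable current $S_r$. Since $\mathbf M(h_\#\Sigma_{r_l})\to0$, for almost every $r$ this current is integral and $\partial S_r=h_\#\Sigma_r$.

Put $S=S_{2^{-k-1}}$, and define a measure on $\mathbb{CP}^n$ by

$$\kappa(D)=\int_{A_k\cap h^{-1}(D)}w^2\,d\mu+\int_{B_{2^{-k}}\cap h^{-1}(D)}|z|^\alpha\,d\mu.$$

Its total mass is at most $Ca_k^2$. For $2^{-k-1}<r<2^{-k}$ and Borel sets $D$, Lemma 4(a) and (b) give

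$$\|S_r\|(D)\le\|S\|(D)+C\kappa(D),\qquad\|S\|(D)\le C\big[(S_r\llcorner D)(\Phi)+C\kappa(D)\big].\tag{13}$$

*Stopping radii.* Let $\delta>0$ be a small constant, to be fixed below. At $\|S\|$-almost every $y$, the density of $S$ is at least $1$. For such $y$ there is a largest $\rho=\rho(y)\in\{10^j:j\in\mathbb Z\}$ with $\|S\|(D_\rho)\ge\delta\rho^m$. By maximality,

$$\|S\|(D_{10\rho})\le\delta(10\rho)^m.\tag{14}$$

Moreover $\delta\rho^m\le\mathbf M(S)\le CE_k$, so $\rho\le1$ once $k$ is large in terms of $\delta$. We claim that

$$\kappa(D_{2\rho})\ge\delta^2\rho^m.\tag{15}$$

Suppose not. By (12) and Cauchy–Schwarz,

$$\int_{A_k\cap h^{-1}(D_{2\rho})}w\,d\mu\le C\delta\rho^{m-1}.$$

Arguing as in (9), we find $r\in(2^{-k-1},2^{-k})$ such that $S_r$ is integral and $\|\partial S_r\|(D_{2\rho})\le C\delta\rho^{m-1}$. By (13) and (14), also $\|S_r\|(D_{2\rho})\le C\delta\rho^m$. Slicing by the distance from $y$ now gives $t\in(\rho,2\rho)$ such that $S_r\llcorner D_t$ is integral and

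$$\mathbf M(S_r\llcorner D_t)\le C\delta\rho^m,\qquad\mathbf M\big(\partial(S_r\llcorner D_t)\big)\le C\delta\rho^{m-1}.$$

For small $\delta$, Lemma 3 applies to this current. With (13), it yields

$$\delta\rho^m\le\|S\|(D_t)\le C\big(\delta^{m/(m-1)}+\delta^2\big)\rho^m.$$

Here $C$ is independent of $\delta$, $k$ and $y$. Fixing $\delta$ small enough gives a contradiction, which proves (15).

*Covering.* By the $5r$-covering lemma, there are disjoint balls $D_{2\rho_i}(y_i)$, with $\rho_i=\rho(y_i)$, such that the balls $D_{10\rho_i}(y_i)$ cover $\|S\|$-almost every point. By (14) and (15),

$$\mathbf M(S)\le10^m\delta\sum_i\rho_i^m\le10^m\delta^{-1}\kappa(\mathbb{CP}^n)\le Ca_k^2.$$

Lemma 4(a) and (5) then give

$$E_{k+1}\le S(\Phi)+C2^{-k\alpha}\le Ca_k^2=C(E_k-E_{k+1}).$$

So $a_k^2\le E_k\le C2^{-2\gamma k}$ for some $\gamma\in(0,\tfrac12]$.

By (8), $\int_{B_r}q\,d\mu\le Cr^\gamma$, and (11) gives the first estimate. By (6) and (7), $r^{-m}\Sigma_r(\beta)$ is within $Cr^{2\gamma}$ of its limit. By (4) and the bound $\Sigma_r(\beta)\le V(r)$, it is also within $Cr$ of $r^{-m}V(r)$. This gives the second estimate for almost every $r$, and hence for every small $r$ by the left continuity of $V$. Measuring mass with $g$ instead of the Euclidean metric changes the mass ratio only by $O(r)$. ∎
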